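# A short proof that the quotient by an algebraic ending lamination is a dendrite

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $1\to H\to G\to Q\to 1$ be an exact sequence of infinite hyperbolic groups, and let $z\in\partial Q$. Field proved that the quotient of $\partial H$ by Mitra's ending lamination $\Lambda_z$ is a dendrite. We give a short proof that uses only textbook facts about hyperbolic groups. It rests on a continuous "median" map $\mu$ from triples in $\partial H$ to $\partial G$, for which $(u,v)$ is a leaf exactly when $\mu(u,v,\cdot)$ is constant.

## 1. Introduction

Let
$$1\to H\to G\xrightarrow{P}Q\to 1$$
be an exact sequence of infinite word-hyperbolic groups. Torsion is allowed. Fix finite symmetric generating sets $S_H\subset S_G$ and $S_Q=P(S_G)$. Fix $z\in\partial Q$ and a geodesic ray $1=z_0,z_1,\dots$ converging to $z$, and put $G_n=P^{-1}(z_n)$.

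For $h\in H$ of infinite order, the set $C_n(h)=\{ghg^{-1}:g\in G_n\}$ is a conjugacy class of $H$. Let $R_{z,h}$ be the set of pairs $(a,a\gamma)$, where $a\in H$ and $\gamma$ has least $S_H$-length in some $C_n(h)$. Let $\Lambda_{z,h}$ be the set of pairs of distinct points of $\partial H$ in the closure of $R_{z,h}$. Mitra's *ending lamination* [Mi] is $\Lambda_z=\bigcup_h\Lambda_{z,h}$. We write $\partial H/\Lambda_z$ for the quotient by the equivalence relation it generates.

A *dendrite* is a compact, connected, locally connected metrizable space containing no simple closed curve.

**Theorem.** *There is a continuous map $\mu$ from the space of triples of distinct points of $\partial H$ to $\partial G$ such that the following hold.*

1. *For distinct $u,v\in\partial H$, we have $(u,v)\in\Lambda_z$ if and only if $\mu(u,v,\cdot)$ is constant.*
2. *The union of $\Lambda_z$ and the diagonal is a closed equivalence relation, and $\partial H/\Lambda_z$ is a dendrite.*

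### Previous results

Part 2 is due to Field [F], and the dendrite statement is her main result, Theorem A. For $H$ free and $Q\le\mathrm{Out}(H)$ convex cocompact and purely atoroidal, it followed from work of Kapovich–Lustig [KL], Dowdall–Kapovich–Taylor [DKT] and Coulbois–Hilion–Lustig [CHL].

Field's proof studies the part $X^+$ of the Cayley graph of $G$ that lies over the ray. It has four steps.

- The space $X^+$ is hyperbolic. This uses the Mj–Sardar combination theorem and its converse [MS].
- By Bowditch's theory of stacks [Bo3], there is a Cannon–Thurston map $\partial H\to\partial X^+$, and $\partial X^+$ is a dendrite.
- This map is surjective.
- Its fibres are described by $\Lambda_z$. This adapts Mitra's ladder arguments [Mi].

Krishna–Sardar [KS] and Halder [Ha] have since generalized the surjectivity step. I know of no earlier proof of the general theorem that avoids this route.

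### What is new

The new contributions are the description of leaves in part 1 and the resulting proof of part 2. None of the four steps above is cited or reproved. The space $X^+$ does not appear, and neither do combination theorems, Cannon–Thurston maps, ladders or exponential divergence estimates. Apart from elementary topology, the only inputs are the standard facts listed at the start of §3.

Several ideas are borrowed. Mosher [Mo] used boundary triples to lift $Q$ quasi-isometrically to $G$. Bhattacharyya–Halder–Lazarovich–Mj [BHLM] used the resulting rays, and the fact in Lemma 4(b), to bound Cannon–Thurston fibres. Lemma 4(c) is a weak relative of Bestvina–Feighn flaring [BF]. The idea in Lemma 8 of approximating a leaf in infinitely many cosets $G_n$ by one element $h$ is Mitra's [Mi]. For related ways of recovering trees from ternary data, see [Bo2] and, for finite trees, [GLW, HMS].

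## 2. A criterion for dendrites

In a tree, a branch point $\xi$ is the median of three ends exactly when they lie in three different directions at $\xi$. We take this property as an axiom.

**Proposition 1.** *Let $M$ be a compact metrizable space with at least three points, and let $\Theta$ be its space of triples of distinct points. Let $\mu$ be a continuous map from $\Theta$ to a Hausdorff space. Assume:*

> **(T)** *For each $\xi\in\mu(\Theta)$ there is a partition of $M$ into sets, called $\xi$-branches, such that $\mu(x,y,w)=\xi$ if and only if $x,y,w$ lie in three different $\xi$-branches.*

*Write $x\sim y$ if $x=y$ or if $\mu(x,y,\cdot)$ is constant on $M\setminus\{x,y\}$. Then $\sim$ is a closed equivalence relation. If $M/{\sim}$ is connected, it is a dendrite.*

*Proof.* By (T), $\mu$ is symmetric, and each $\xi\in\mu(\Theta)$ has at least three branches. Let $[x]_\xi$ be the $\xi$-branch of $x$, and let $Z_\xi$ be the union of the one-point $\xi$-branches.

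**Step 1: $\sim$ is a closed equivalence relation.** For $x\ne y$, property (T) shows that $\mu(x,y,\cdot)\equiv\xi$ if and only if $x,y\in Z_\xi$. So if $x\sim y\sim w$ are distinct, all three lie in $Z_{\mu(x,y,w)}$, and $x\sim w$.

The condition $x\not\sim y$ says that $x\neq y$ and $\mu(x,y,a)\ne\mu(x,y,b)$ for some $a,b$. This condition is open. Hence $\sim$ is closed, and $X=M/{\sim}$ is compact and metrizable.

**Step 2: a branch $B$ with more than one point is open and $\sim$-saturated.** Say $B$ is a $\xi$-branch. Let $x\in B$, and choose $y\in B\setminus\{x\}$ and points $a,b$ in two different branches other than $B$. Neither $\mu(x,y,a)$ nor $\mu(x,y,b)$ equals $\xi$, and this persists when $x$ is replaced by a nearby point $x'$. If $x'\notin B$, one of these two values would be $\xi$. So $B$ is open.

If $w\notin B$, choose $c\notin B\cup[w]_\xi$. Then $\mu(x,w,c)=\xi\ne\mu(x,w,y)$, so $x\not\sim w$. Thus $B$ is saturated.

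**Step 3: if $\xi=\mu(u,v,a)$, $\eta=\mu(u,v,b)$ and $b\in[v]_\xi$, then $a\in[u]_\eta$.** By (T) we have $\eta\ne\xi$, and therefore $a\in[u]_\eta\cup[v]_\eta$. If $a\in[v]_\eta$, then $\mu(u,a,b)$ equals both $\xi$ and $\eta$, which is impossible.

From now on assume that $X$ is connected.

**Step 4: any two points of $X$ are separated by a third.** Let $u\not\sim v$, and choose $a,b$ with
$$\xi=\mu(u,v,a)\ne\mu(u,v,b)=\eta.$$
Then $b\in[u]_\xi\cup[v]_\xi$. After exchanging $u$ and $v$ if necessary, $b\in V:=[v]_\xi$. By Step 3, $a\in U:=[u]_\eta$. By Step 2, $U$ and $V$ are open and saturated.

These two sets cover $M$. Indeed, suppose $c\notin U\cup V$. Choose $u'\in\{u,a\}\setminus[c]_\xi$ and $v'\in\{v,b\}\setminus[c]_\eta$. Then $u',v',c$ lie in three different $\xi$-branches and in three different $\eta$-branches, which forces $\xi=\eta$.

Since $X$ is connected, there is a point $c\in U\cap V$. It differs from $u$ and $v$, because $u\notin V$ and $v\notin U$. Put $\zeta=\mu(u,v,c)$. Since $c\in[v]_\xi$, Step 3 gives $a\in[u]_\zeta$. Since $c\in[u]_\eta$, Step 3 with $u$ and $v$ exchanged gives $b\in[v]_\zeta$. Hence $u,v\notin Z_\zeta$.

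By Step 2, $M\setminus Z_\zeta$ is the disjoint union of two open saturated sets. One is $[u]_\zeta$. The other is the union of the remaining $\zeta$-branches with more than one point, and it contains $v$. So $Z_\zeta$ is saturated, and it is nonempty because $X$ is connected. By Step 1 it is a single point of $X$, and this point separates the images of $u$ and $v$.

**Step 5: conclusion.** A metrizable continuum with the property in Step 4 is a dendrite. This is classical [N, Theorem 10.2], and we recall the argument. No point separates two points of a simple closed curve, so $X$ contains no such curve.

Let $O$ be an open neighbourhood of $x\in X$. By Step 4, each $y\notin O$ has an open neighbourhood with at most one boundary point whose closure misses $x$. Finitely many of these cover $X\setminus O$. The complement of their union is a closed neighbourhood $F\subset O$ of $x$ with finite boundary. A relatively clopen subset of $F$ that misses this boundary is clopen in $X$. Therefore $F$ has finitely many components, and the one containing $x$ is a connected neighbourhood of $x$ inside $O$. So $X$ is locally connected. ∎

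## 3. The median map

### Standard facts

Let $\Gamma$ be a hyperbolic group with a word metric. The space $\overline\Gamma=\Gamma\cup\partial\Gamma$ is compact and metrizable, and automorphisms of $\Gamma$ extend to homeomorphisms of it. Fix a metric on $\overline\Gamma$. A sequence of subsets of $\Gamma$ *escapes* if their word distances from $1$ tend to infinity. Quasigeodesics are *uniform* if they have common constants.

- **(H1)** Quasigeodesic rays converge to boundary points. Triangles whose sides are uniform quasigeodesics are uniformly slim, with ideal vertices allowed.
- **(H2)** If a sequence of uniform quasigeodesics, finite or infinite, escapes, then their diameters in $\overline\Gamma$ tend to $0$.
- **(H3)** There is an $\ell$ such that the edge paths all of whose subpaths of length at most $\ell$ are geodesic are uniform quasigeodesics.
- **(H4)** If $\Gamma$ is infinite, it has an element of infinite order. For any such $h$, the sequence $(h^j)_{j\in\mathbb Z}$ is a quasigeodesic, with endpoints denoted $h^-,h^+$, and $\langle h\rangle$ has finite index in the centralizer of $h$.
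- **(H5)** If $\Gamma$ is not virtually cyclic, then $\partial\Gamma$ is infinite, every orbit in it is dense, and the pairs $(h^-,h^+)$ are dense in $\partial\Gamma\times\partial\Gamma$. The action on triples of distinct boundary points is properly discontinuous and cocompact.

Facts (H1) and (H2) follow from the Morse lemma and the definition of $\overline\Gamma$; see [BH, III.H.1.7 and §III.H.3]. For (H3) see [BH, III.H.1.13], for (H4) see [BH, III.Γ.2.22 and III.Γ.3.10], and for (H5) see [Gr, §8.2] and [Bo1].

**Lemma 2.** *The group $H$ is not virtually cyclic. For $h\in H$ of infinite order, the least length $\ell_n$ of an element of $C_n(h)$ tends to infinity.*

*Proof.* Let $h\in H$ have infinite order. By (H4), its centralizer in $G$ has finite image in $Q$. The solutions $g$ of an equation $ghg^{-1}=\gamma$ form at most one coset of this centralizer. So each $\gamma\in H$ lies in only finitely many $C_n(h)$, and $\ell_n\to\infty$.

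In particular, $h$ has infinitely many $G$-conjugates. They generate infinitely many subgroups of $H$, all of the same index. Since $H$ is finitely generated, that index is infinite, so $H$ is not virtually cyclic. ∎

### Centres of triples

Let $M=\partial H$, and let $\Theta$ be its space of distinct triples. Let $\rho$ and $\bar d$ be the metrics on $\overline H$ and $\overline G$, and let $d$ be the word metric on $G$. Since $P$ is 1-Lipschitz,
$$d(G_n,G_k)\ge|n-k|.\tag{1}$$

Conjugation gives an action of $G$ on $M$. It extends the usual action of $H$ and satisfies $gh^\pm=(ghg^{-1})^\pm$. For $g\in G$ and $t\in\Theta$, let $\sigma(g,t)$ be the least $\rho$-distance between two of the three points of $g^{-1}t$.

By cocompactness there is an $\varepsilon_0>0$ such that, for every $t$, every coset of $H$ contains an element $g$ with $\sigma(g,t)>\varepsilon_0$. Call such a $g$ a *centre* of $t$. We need two observations.

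**(A)** *For each $\varepsilon>0$ there is an $r$ with the following property. If $\sigma(g,t),\sigma(g',t)\ge\varepsilon$ and $P(g),P(g')$ are equal or adjacent, then $d(g,g')\le r$.*

Write $g^{-1}g'=as$ with $a\in H$ and $s\in S_G\cup\{1\}$. The set $D_\varepsilon=\{t:\sigma(1,t)\ge\varepsilon\}$ is compact, and $g^{-1}t\in D_\varepsilon\cap a(sD_\varepsilon)$. Proper discontinuity leaves finitely many possibilities for $a$.

**(B)** *For each $r$ there is an $\varepsilon>0$ such that $\sigma(g,t)>\varepsilon$ whenever $g$ is within distance $r$ of a centre of $t$.*

Indeed, $g^{-1}t$ then lies in a fixed finite union of translates of $D_{\varepsilon_0}$, which is a compact subset of $\Theta$.

A *central ray* of $t$ is a sequence $(g_n)_{n\ge0}$ of centres of $t$ with $g_n\in G_n$. By (1) and (A), there is a $K$ such that every central ray satisfies
$$|n-k|\le d(g_n,g_k)\le K|n-k|.\tag{2}$$
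By (A), any two central rays of $t$ stay a bounded distance apart. We can therefore define
$$\mu(t)=\lim_{n\to\infty}g_n\in\partial G .$$

**Lemma 3.** *There are numbers $e_n\to0$ such that $\bar d(g,\mu(t))\le e_n$ for every $t$ and every centre $g\in G_n$ of $t$. The map $\mu$ is continuous.*

*Proof.* The centre $g$ belongs to a central ray of $t$. The tail of this ray starting at $g$ is a uniform quasigeodesic at distance at least $n$ from $1$. So (H2) gives the first statement. The element $g$ is also a centre of every $t'$ near $t$, and for these $t'$ we get $\bar d(\mu(t),\mu(t'))\le2e_n$. ∎

**Lemma 4.** *Let $(g_n)$ be a central ray with limit $\xi$, and let $t$ range over $\Theta$.*

*(a) If $\mu(t)\ne\xi$, then $\sigma(g_n,t)\to0$.*

*(b) There is a $\delta_0>0$ such that, if $\mu(t)=\xi$, then $\sigma(g_n,t)>\delta_0$ for all large $n$.*

*(c) For each $\delta>0$ there is an $\varepsilon>0$ such that, if $\mu(t)=\xi$ and $\sigma(g_k,t)>\delta$, then $\sigma(g_n,t)>\varepsilon$ for all $n\ge k$.*

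*The constants $\delta_0$ and $\varepsilon$ do not depend on $t$, $k$ or the ray.*

*Proof.* Let $(g'_n)$ be a central ray of $t$, and put $r_n=d(g_n,g_n')$. If $\sigma(g_n,t)\not\to0$, then $(r_n)$ has a bounded subsequence by (A), so $\mu(t)=\xi$. This proves (a).

Now suppose $\mu(t)=\xi$, and fix $k$. The tails of the two rays from index $k$, together with a geodesic $[g_k,g'_k]$, form a $\Delta$-slim triangle, where $\Delta$ depends only on $K$ and $G$. The distance from $g_n$ to $[g_k,g_k']$ is at least $n-k-r_k$. So for $n>k+r_k+\Delta$ there is a $j$ with $d(g_n,g_j')\le\Delta$. By (1), $|n-j|\le\Delta$. By (2), it follows that
$$r_n\le(K+1)\Delta\qquad\text{for } n>k+r_k+\Delta .$$
Together with (B), this proves (b).

For $k\le n\le k+r_k+\Delta$, inequality (2) gives $r_n\le r_k+2K(r_k+\Delta)$. Thus $\sup_{n\ge k}r_n$ is bounded in terms of $r_k$. Under the hypothesis of (c), (A) bounds $r_k$ in terms of $\delta$. Now (B) proves (c). ∎

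Given a central ray $(g_n)$, we write
$$\rho_n(x,y)=\rho(g_n^{-1}x,g_n^{-1}y).$$
Each $\rho_n$ is a metric inducing the topology of $M$.

**Lemma 5.** *The map $\mu$ satisfies (T).*

*Proof.* Let $\xi=\mu(t_0)$, and let $(g_n)$ be a central ray of $t_0$. Define the $\xi$-branches to be the classes of the equivalence relation "$\rho_n(x,y)\to0$". If $\mu(t)=\xi$, the points of $t$ lie in different branches by Lemma 4(b).

Conversely, let $x,y$ lie in different branches, so that $\rho_n(x,y)$ is bounded away from $0$ along a subsequence. A closed $\rho_n$-ball of radius $\varepsilon_0/2$ contains at most one point of $t_0$. So, along a further subsequence, some fixed point $w$ of $t_0$ has $\rho_n$-distance greater than $\varepsilon_0/2$ from both $x$ and $y$. Lemma 4(a) gives $\mu(x,y,w)=\xi$. Lemma 4(b) then gives $\rho_n(x,y)>\delta_0$ for *all* large $n$.

Hence, if the points of $t$ lie in three different branches, then $\sigma(g_n,t)>\delta_0$ for all large $n$. By Lemma 4(a), $\mu(t)=\xi$. ∎

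From now on, $\sim$ is the closed equivalence relation that Proposition 1 associates to $\mu$.

## 4. The leaves

We first restate the definition of $\Lambda_{z,h}$ in terms of the action of $G$ on $M$.

**Lemma 6.** *For distinct $u,v\in M$, we have $(u,v)\in\Lambda_{z,h}$ if and only if $(g_ih^-,g_ih^+)\to(u,v)$ for some $g_i\in G_{n_i}$ with $n_i\to\infty$.*

*Proof.* Let $a\in H$, and let $\gamma=ghg^{-1}$, with $g\in G_n$, be shortest in $C_n(h)$. Start at $a$ and repeat a geodesic word for $\gamma$ in both directions. Call the resulting path in the Cayley graph of $H$ an *$n$-axis*, and call its subpaths of $\ell_n$ edges *periods*. The endpoints of this axis are $agh^-$ and $agh^+$. So the endpoint pairs of $n$-axes are exactly the $G_n$-translates of $(h^-,h^+)$.

A period spells an $H$-conjugate of $\gamma$, so it is geodesic by minimality. Thus $R_{z,h}$ is exactly the set of endpoint pairs of periods. Also, by Lemma 2 and (H3), the $n$-axes are uniform quasigeodesics for large $n$.

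Suppose that $[a_i,b_i]$ is a period of an $n_i$-axis $\alpha_i$, and that the following holds.

> $(*)$ There is a bounded sequence of vertices $o_i\in[a_i,b_i]$ whose distances in $H$ from $a_i$ and from $b_i$ tend to infinity.

Then $\ell_{n_i}\to\infty$, so $n_i\to\infty$. The two rays of $\alpha_i$ that lead away from the period, starting at $a_i$ and $b_i$, escape. By (H2), $(a_i,b_i)\to(u,v)$ if and only if the endpoint pairs of the $\alpha_i$ converge to $(u,v)$.

It remains to arrange $(*)$ in each direction. If the endpoint pairs of some periods converge to $(u,v)$, then these periods all meet a fixed ball, by (H2) and because $u\ne v$. So $(*)$ holds. If instead the endpoint pairs of some $n_i$-axes converge to $(u,v)$, with $n_i\to\infty$, then for the same reason these axes contain a bounded sequence of vertices $o_i$. Since $\ell_{n_i}\to\infty$, periods with midpoint within distance $1$ of $o_i$ satisfy $(*)$. ∎

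The next lemma gives both one inclusion in part 1 of the Theorem and the connectedness of the quotient.

**Lemma 7.** *Let $f,h\in H$ have infinite order, and let $g_i\in G_{n_i}$ with $n_i\to\infty$. If $(g_if^+,g_ih^+)\to(u,v)$, then $u\sim v$.*

*Proof.* Assume $u\ne v$, and let $w\in M\setminus\{u,v\}$. We show that $g_i\to\mu(u,v,w)$ in $\overline G$. This suffices, because the sequence $(g_i)$ does not depend on $w$.

For large $i$, let $c_i\in G_{n_i}$ be a centre of $(g_if^+,g_ih^+,w)$. By Lemma 3, $c_i\to\mu(u,v,w)$. Put
$$L=\{f^j:j\ge0\}\cup\{h^j:j\ge0\}.$$
By (H4), $L$ is a union of two quasigeodesic rays from $1$, both in $H$ and in $G$. So (H2) applies to its translates in either group.

The element $a_i=c_i^{-1}g_i$ lies in $H$ and satisfies $\rho(a_if^+,a_ih^+)>\varepsilon_0$. Thus $a_iL$ has diameter greater than $\varepsilon_0$ in $\overline H$. By (H2) in $H$, the sets $a_iL$ all meet a fixed ball. Hence $d(c_i,g_iL)=d(1,a_iL)$ is bounded.

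On the other hand, the sets $g_iL\subset G_{n_i}$ escape in $G$. By (H2) in $G$, their $\bar d$-diameters tend to $0$, and so do those of shortest geodesics joining them to $c_i$. Since $g_i\in g_iL$, we conclude that $\bar d(g_i,c_i)\to0$. ∎

**Lemma 8.** *If $u\ne v$ and $u\sim v$, then $(u,v)\in\Lambda_z$.*

*Proof.* Let $(g_n)$ be a central ray of some triple $(u,v,w)$, so that $\rho_n(u,v)>\varepsilon_0$ for all $n$. Since $u\sim v$, parts (b) and (c) of Lemma 4 apply to *every* triple $(u,v,x)$.

By (2), there are only finitely many elements $g_k^{-1}g_{k+1}$, and each acts uniformly continuously on $M$. So we can choose $0<\delta\le\min(\delta_0,\varepsilon_0/2)$ such that, for all $k,x,y$,
$$\rho_{k+1}(x,y)\le\delta\ \Longrightarrow\ \rho_k(x,y)\le\varepsilon_0/2.\tag{3}$$
Choose $\varepsilon\le\delta$ as in Lemma 4(c). We claim that
$$\rho_n(x,u)\le\varepsilon\ \Longrightarrow\ \rho_k(x,u)\le\delta\ \text{ for all }k\le n.\tag{4}$$

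Suppose $\rho_n(x,u)\le\varepsilon$. For each $k\le n$, the point $x$ is within $\rho_k$-distance $\delta$ of $u$ or of $v$, since otherwise Lemma 4(c) would give $\rho_n(x,u)>\varepsilon$. For $k=n$ it is within $\delta$ of $u$. If $\rho_{k+1}(x,u)\le\delta$, then (3) gives
$$\rho_k(x,v)\ge\rho_k(u,v)-\rho_k(x,u)>\varepsilon_0/2\ge\delta,$$
so $\rho_k(x,u)\le\delta$. Downward induction proves (4).

Now let $x_n\in M$ satisfy $\rho_n(x_n,u)\le\varepsilon$, for $n$ in some infinite set. By (4), any accumulation point $x$ of $(x_n)$ satisfies $\rho_k(x,u)\le\delta$ for every $k$. This rules out $x=v$, and by Lemma 4(b) it rules out $x\notin\{u,v\}$. Hence $x_n\to u$. The same argument applies with $u$ and $v$ exchanged.

Pass to a subsequence along which $(g_n^{-1}u,g_n^{-1}v)$ converges, say to $(u',v')$. By (H5), some $h\in H$ of infinite order has $\rho(h^-,u')<\varepsilon$ and $\rho(h^+,v')<\varepsilon$. For large $n$ in the subsequence,
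$$\rho_n(g_nh^-,u)<\varepsilon\qquad\text{and}\qquad\rho_n(g_nh^+,v)<\varepsilon .$$
Therefore $(g_nh^-,g_nh^+)\to(u,v)$ along the subsequence. By Lemma 6, $(u,v)\in\Lambda_{z,h}$. ∎

## 5. Proof of the Theorem

By Lemmas 3 and 5, $\mu$ is continuous and satisfies (T). If $(u,v)\in\Lambda_{z,h}$, then $u\sim v$ by Lemma 6 and by Lemma 7 with $f=h^{-1}$. Lemma 8 is the converse. This proves part 1 and shows that $\sim$ is the union of $\Lambda_z$ and the diagonal. By Proposition 1, it remains only to show that $M/{\sim}$ is connected.

Suppose $M=A\sqcup B$, with $A$ and $B$ nonempty, clopen and saturated. Fix $h\in H$ of infinite order. For each $n$, the set $G_nh^+$ is an $H$-orbit, so it is dense and meets both $A$ and $B$. Any two elements of the coset $G_n$ are joined by a sequence of right multiplications by elements of $S_H$. Hence there are $g_n\in G_n$ and $s_n\in S_H$ with
$$g_nh^+\in A\qquad\text{and}\qquad g_ns_nh^+\in B.$$
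Along a subsequence, $s_n=s$ is constant and these pairs converge to some $(u,v)\in A\times B$. Since $sh^+=(shs^{-1})^+$, Lemma 7 gives $u\sim v$. This contradicts saturation.

So $\partial H/\Lambda_z=M/{\sim}$ is connected, and it is a dendrite. ∎

**Remark.** The dendrite is not a single point, as the counting argument of [BHLM] shows. By Step 1 of Proposition 1, all triples in a given $\sim$-class have the same image under $\mu$. Fix a central ray of one such triple. By Lemma 4(b), any finite subset of the class is $\delta_0$-separated in $\rho_n$ for large $n$. Since $(M,\rho_n)$ is isometric to the compact space $(M,\rho)$, the classes have uniformly bounded size, while $M$ is infinite.
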